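\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Extractors in random Cayley graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a random subset of density $\frac12$ of a finite group $G$. Mrazovi\'c proved that, with high probability, for all sets $X,Y\subset G$ of size much larger than $\log^2|G|$, a proportion $\frac12+o(1)$ of the pairs $(x,y)\in X\times Y$ satisfy $xy\in A$. We give a short proof of this theorem. It consists of one union bound over small product sets, and the observation that a small random multiplication table has few repeated entries.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $X,Y\subset\mathbb{Z}/p\mathbb{Z}$. Gauss sums show that about half of the sums $x+y$, with $x\in X$ and $y\in Y$, are quadratic residues once $|X||Y|$ is much larger than $p$. The Paley graph conjecture predicts that this persists for far smaller sets. Mrazovi\'c \cite{mrazovic} studied the model in which the residues are replaced by a random subset of an arbitrary finite group, and showed that in this model sets of polylogarithmic size suffice. In this note we give a simpler proof of his theorem, in the following quantitative form.

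\begin{theorem}\label{T:main}
Let $G$ be a group of order $N\geq 3$ and let $w\geq 1$. Let $A\subset G$ contain each element of $G$ independently with probability $\frac12$. Then, with probability at least $1-1/N$, all sets $X,Y\subset G$ with $|X|\geq w\log N$ and $|Y|\geq w\log^2N$ satisfy
$$\Bigl|\#\{(x,y)\in X\times Y\colon xy\in A\}-\tfrac12|X||Y|\Bigr|\leq 5w^{-1/5}|X||Y|.$$
\end{theorem}

Letting $w=w(N)$ tend to infinity gives the main theorem of \cite{mrazovic}, where both sets have size at least $w(N)\log^2N$ and the error is $o(|X||Y|)$ at a rate depending only on $w$. The weaker hypothesis on $X$ is the one with which Konyagin and Shkredov \cite{ks} quote that theorem. The rate $w^{-1/5}$ is slightly better than the rate $w^{-1/6}$ obtained in \cite{mrazovic}.

There are too many pairs $(X,Y)$ for a direct union bound, and the earlier proofs overcome this by controlling additive energy, that is, the number of solutions of $xy=x'y'$. Mrazovi\'c passes to random subsets $S\subset X$ and $T\subset Y$, in the spirit of Croot and Sisask \cite{crootsisask}. He shows that $(S,T)$ has small energy and, by a variance estimate along the diagonals of $X\times Y$, that it has nearly the same bias as $(X,Y)$. He then applies a weighted concentration inequality. For $G=\mathbb{F}_2^n$, Alrabiah, Goodman, Mosheiff and Ribeiro \cite[Appendix A]{agmr} gave another proof for sets of polylogarithmic size. They first treat pairs of low energy, and then prove a structural result which reduces general pairs to these. Konyagin and Shkredov \cite{ks} reach smaller sets in abelian groups by a longer argument, which combines energy with additive dimension.

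We also pass to random subsets, and this idea is not ours. Besides \cite{mrazovic} and \cite{agmr}, it belongs to a line of work on cliques in random Cayley graphs, going back to Agarwal, Alon, Aronov and Suri \cite{visibility} and Alon and Orlitsky \cite{alonorlitsky}, in which one takes a union bound over small subsets with many distinct sums (see also \cite{alonpham}). The simplification comes from two choices. First, we take the union bound over the product sets $ST$ \emph{without multiplicities}. It then applies to all small $S$ and $T$, whatever their structure, and no low-energy pairs have to be found. Second, we average over the sample instead of selecting a good one. The sample has exactly the right bias in expectation, so we never need to show that it approximates $(X,Y)$. All that is left is to count repeated products, as in the birthday problem.

In Section~\ref{S:main} we deduce Theorem~\ref{T:main} from Proposition~\ref{P:main}, which is proved in Section~\ref{S:proof}. Section~\ref{S:comments} contains some remarks on the scope of the argument.

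\section{Notation}

Logarithms are natural unless a base is shown. For $S,T\subset G$ we write $ST$ for the set $\{st\colon s\in S,\ t\in T\}$; a sum over $ST$ counts each of its elements once. For $f\colon G\to\{-1,1\}$ and nonempty $X,Y\subset G$, the \emph{bias} of $f$ on $(X,Y)$ is
$$\sigma_f(X,Y)=\frac{1}{|X||Y|}\sum_{x\in X}\sum_{y\in Y}f(xy).$$

\section{The main argument}\label{S:main}

The only outside result we use is the following standard inequality \cite{hoeffding}.

\begin{proposition}[Hoeffding]\label{P:hoeffding}
If $\xi_1,\dots,\xi_m$ are independent and uniform on $\{-1,1\}$, then for every $\lambda>0$,
$$\mathbb{P}\bigl(|\xi_1+\dots+\xi_m|\geq\lambda\bigr)\leq 2\exp(-\lambda^2/2m).$$
\end{proposition}

The next proposition says that a function which is balanced on all small product sets has small bias on all large pairs. It concerns a fixed function, and has nothing to do with the randomness of $A$.

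\begin{proposition}\label{P:main}
Let $f\colon G\to\{-1,1\}$, let $k$ be a positive integer and let $\delta>0$. Suppose that
\begin{equation}\label{E:balanced}
\Bigl|\sum_{z\in ST}f(z)\Bigr|\leq\delta k^2\quad\text{for all $S,T\subset G$ with $1\leq|S|,|T|\leq k$.}
\end{equation}
Then for all nonempty $X,Y\subset G$,
$$|\sigma_f(X,Y)|\leq\delta+\frac{k}{|X|}+\frac{k^2}{|Y|}.$$
\end{proposition}

We postpone its proof to the next section.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Put $f=2\cdot1_A-1$, $\epsilon=w^{-1/5}$ and $k=\lceil\epsilon^{-2}\log N\rceil$. Since $\epsilon\leq1$ and $\log N>1$, we have $k\leq2\epsilon^{-2}\log N$.

For fixed $S$ and $T$, the sum in \eqref{E:balanced} consists of at most $k^2$ independent uniform signs. There are at most $N^{2k}$ pairs $(S,T)$, since each of the two sets can be listed as a $k$-tuple with repetitions allowed. By Proposition~\ref{P:hoeffding} and $\epsilon^2k\geq\log N$, the probability that \eqref{E:balanced} fails for $\delta=3\epsilon$ is therefore at most
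$$N^{2k}\cdot2\exp(-9\epsilon^2k^2/2)\leq2N^{-5k/2}\leq1/N.$$
If it holds, then Proposition~\ref{P:main} shows that, whenever $|X|\geq\epsilon^{-5}\log N$ and $|Y|\geq\epsilon^{-5}\log^2N$,
$$|\sigma_f(X,Y)|\leq3\epsilon+2\epsilon^3+4\epsilon\leq9\epsilon.$$
The theorem follows, because the number of pairs $(x,y)\in X\times Y$ with $xy\in A$ is exactly $\frac12(1+\sigma_f(X,Y))|X||Y|$.
\end{proof}

\section{Proof of the main proposition}\label{S:proof}

Choose $x_1,\dots,x_k\in X$ and $y_1,\dots,y_k\in Y$ uniformly and independently, and consider the $k\times k$ table with entry $x_iy_j$ in cell $(i,j)$. Call a cell \emph{repeated} if its entry also occurs in another cell, and let $R$ be the number of repeated cells.

The set of entries is $ST$, where $S=\{x_1,\dots,x_k\}$ and $T=\{y_1,\dots,y_k\}$. If we keep one cell for each element of $ST$, then every cell we discard is repeated. Hence, by \eqref{E:balanced}, for every outcome of the sampling
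\begin{equation}\label{E:table}
\Bigl|\sum_{i,j}f(x_iy_j)\Bigr|\leq\Bigl|\sum_{z\in ST}f(z)\Bigr|+R\leq\delta k^2+R.
\end{equation}

Now fix a cell $(i,j)$, and consider the event $x_iy_j=x_{i'}y_{j'}$ for another cell $(i',j')$. If $j'=j$, this says that $x_i=x_{i'}$, which has probability $1/|X|$. If $j'\neq j$, it says that $y_j=x_i^{-1}x_{i'}y_{j'}$, which has probability at most $1/|Y|$ because the right-hand side is independent of $y_j$. There are fewer than $k$ cells of the first kind and fewer than $k^2$ of the second, so $(i,j)$ is repeated with probability at most $k/|X|+k^2/|Y|$.

Finally, each $f(x_iy_j)$ has expectation $\sigma_f(X,Y)$. Taking expectations in \eqref{E:table} gives
$$k^2|\sigma_f(X,Y)|\leq\mathbb{E}\Bigl|\sum_{i,j}f(x_iy_j)\Bigr|\leq\delta k^2+\mathbb{E}R\leq k^2\Bigl(\delta+\frac{k}{|X|}+\frac{k^2}{|Y|}\Bigr),$$
as required. \qed

\section{Further comments}\label{S:comments}

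The group structure was used only through the two cancellation laws. Theorem~\ref{T:main} therefore holds, with the same proof, when the multiplication table of $G$ is replaced by any Latin square of order $N$. In particular, the roles of $X$ and $Y$ may be interchanged.

Nor did we need the samples to be uniform on sets. The same proof shows that if \eqref{E:balanced} holds, and $x$ and $y$ are independent random elements of $G$ which take no value with probability more than $\alpha$ and $\beta$ respectively, then
$$|\mathbb{E}f(xy)|\leq\delta+k\alpha+k^2\beta.$$
Thus $(x,y)\mapsto1_A(xy)$ is, with high probability, a two-source randomness extractor, and one sees this without the reduction to flat sources of Chor and Goldreich \cite{flat}.

The order $\log N$ in the hypothesis on $X$ cannot be lowered, for any $f$, by a standard pigeonhole argument. Take any set $X_0$ of $m=\lfloor\frac12\log_2N\rfloor$ elements. Some sign pattern $(f(xy))_{x\in X_0}$ is shared by a set $Y$ of at least $\sqrt N$ elements $y$. This pattern is constant on some $X\subset X_0$ with $|X|\geq m/2$, and then $|\sigma_f(X,Y)|=1$.

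The order $\log^2N$ in the hypothesis on $Y$ is the limit of our argument. The union bound needs $k$ to be at least of order $\log N$, and if $X=Y$ is a subgroup then most cells are repeated as soon as $k^2$ is much larger than $|Y|$. Other methods go further. For abelian groups, Konyagin and Shkredov \cite{ks} allow both sets to have size $\log N(\log\log N)^{O(1)}$, and Conlon, Fox, Pham and Yepremyan \cite{cfpy} remark that their techniques can be developed to give such a bound in every finite group. In the other direction, Mrazovi\'c \cite[Section 5]{mrazovic} showed that size $C\log N\log\log N$ is not enough in $\mathbb{F}_2^n$, for any constant $C$.

\end{document}
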